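\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{kor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\pn}{\par\bigskip\noindent\refstepcounter{subsection}\textit{\thesubsection}\quad}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ze}{\mathbb{Z}^{\epsilon}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\TD}{\mathbb{TD}}
\newcommand{\Map}{\mathtt{Map}}
\newcommand{\Aut}{\mathtt{Aut}}
\newcommand{\AUT}{\mathtt{AUT}}
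\newcommand{\Aff}{\mathtt{Aff}}
\newcommand{\Hom}{\mathtt{Hom}}
\newcommand{\Fam}{\mathtt{Fam}}
\newcommand{\St}{\mathtt{St}}
\newcommand{\Triple}{\mathtt{Triple}}
\newcommand{\id}{\mathtt{id}}
\newcommand{\hq}{/\!\!/}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\title{The topology of $T$-duality with $O(n,n,\Z)$-monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\pn
A string background which is fibred by $n$-tori usually has several geometric descriptions. They are related by $T$-duality, and physics arranges them into orbits of the group $O(n,n,\Z)$. Topological $T$-duality keeps only two pieces of a background: the torus bundle, and a class of degree three on its total space.

\pn
For principal bundles the theory was set up by Bunke, Rumpf and Schick \cite{brs}. They encode two dual backgrounds in a $T$-duality triple. Their main theorem says that triples are classified by an explicit two-stage Postnikov system $\bR_n$. They also show that $O(n,n,\Z)$ acts on $\bR_n$ in the homotopy category.

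\pn
Physics predicts more general backgrounds, called $T$-folds \cite{hull}. These are glued from local triples by elements of $O(n,n,\Z)$. Their classifying space should be the middle term of a fibration
$$\xymatrix{\bR_n\ar@{.>}[r]&\ ?\ \ar@{.>}[r]&BO(n,n,\Z)}\ .$$
An action in the homotopy category is not enough to produce such a fibration. So there are three questions.
\begin{enumerate}
\item Does the fibration exist? Equivalently, does $O(n,n,\Z)$ act by homeomorphisms on some model of $\bR_n$, inducing the known homotopy classes?
\item Can it be chosen to extend the geometric theory of torus bundles with monodromy?
\item Which monodromies occur, and how are the objects with a given monodromy classified?
\end{enumerate}

\pn
Coherent actions have been constructed for $n=1$ and for several subgroups \cite{nw,wal}. They are actions on a Lie $2$-group with classifying space $\bR_n$, so they fix a base point. Waldorf \cite{wal} conjectured that the full group has no action of this kind. He pointed out that this would conflict with its expected use as the gluing group of $T$-folds.

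\pn
We answer the first two questions affirmatively for every $n$, and we solve the third. We also decide Waldorf's conjecture: it is true for $n\ge3$ and false for $n=2$. Thus the full group does act, but for $n\ge 3$ it cannot fix a point.

The construction comes from four-dimensional topology. The Chern classes of a triple satisfy $\sum_i c_i\cup\hat c_i=0$. In the presence of monodromy only their double $C$ is globally defined. On a $4$-manifold $C$ is a characteristic element of a twisted intersection form, and the equation becomes
$$\frac{C^2-\mathrm{signature}}{8}=0\ .$$
The action exists because the left-hand side is always an integer.

\section{$T$-duality triples with monodromy}

\pn
This section contains the statements of the results and a comparison with earlier work. Conventions and quoted theorems are collected in Appendix \ref{app}.

\pn
Let $\Lambda=\Lambda_n=L\oplus\hat L$, where $L$ and $\hat L$ are free abelian with bases $e_1,\dots,e_n$ and $\hat e_1,\dots,\hat e_n$. Put
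$$q\Big(\sum_i a_ie_i+b_i\hat e_i\Big):=\sum_i a_ib_i\ ,\qquad \pa xy:=q(x+y)-q(x)-q(y)\ .$$
As in \cite{mr,wal} we allow a change of sign and consider
$$G_n:=O^\pm(n,n,\Z)=\{g\in GL(\Lambda)\mid q\circ g=\epsilon(g)q,\ \epsilon(g)=\pm1\}\ .$$
The kernel of $\epsilon$ is $O(n,n,\Z)$. Let $P_n\subset O(n,n,\Z)$ be the stabilizer of $\hat L$. Then $P_n=U_n\rtimes GL_n$, where $GL_n=GL(n,\Z)$ is the subgroup which also preserves $L$, and $U_n\cong\bigwedge^2\hat L$ is the additive group of antisymmetric matrices.

A map $\rho\colon B\to BG_n$ turns $\Lambda$ and the sign module $\Ze$ into local systems on $B$, for which we keep the same symbols. For cochains or cohomology classes with coefficients in $\Lambda$ we write $\pa xy$ for the cup product followed by the pairing $\Lambda\otimes\Lambda\to\Ze$.

\pn\label{recall}
We identify $H^4(K(\Lambda,2),\Z)$ with the group of quadratic forms on $\Lambda$. The space $\bR_n$ is the homotopy fibre of $q\colon K(\Lambda,2)\to K(\Z,4)$. We use the following results of \cite[Sections 3, 4, 7]{brs}.
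\begin{itemize}
\item The non-zero homotopy groups of $\bR_n$ are $\pi_2=\Lambda$ and $\pi_3=\Z$. Its integral cohomology in degrees $1,2,3,4$ is $0$, $\Lambda^*$, $0$, $H^4(K(\Lambda,2),\Z)/\Z q$.
\item The tautological class $(\bc,\hat\bc)\in H^2(\bR_n,\Lambda)$ defines $T^n$-bundles $\bF_n$ and $\hat\bF_n$. There is a unique class $\bh_n\in\cF^2H^3(\bF_n,\Z)$ with leading part $[\sum_iy_i\otimes\hat\bc_i]$. Here $\cF$ is the Leray--Serre filtration, and the $y_i$ are the standard generators of $H^1(T^n,\Z)$.
\item The set $[B,\bR_n]$ is naturally the set $\Triple_n(B)$ of isomorphism classes of $T$-duality triples over $B$.
\end{itemize}
Each $g\in G_n$ lifts to a self-equivalence $\tilde g$ of $\bR_n$, unique up to homotopy (see Lemma \ref{aut}).

\begin{ddd}
A strict action of $\Gamma\subset G_n$ on $\bR_n$ is a $\Gamma$-space together with a homotopy equivalence to $\bR_n$ under which each $g$ acts as $\tilde g$. Its Borel construction is denoted by $\bR_n\hq\Gamma$. Two strict actions are equivalent if their Borel constructions are fibre homotopy equivalent over $B\Gamma$, compatibly with the identifications of the fibres with $\bR_n$.
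\end{ddd}

\pn
The geometric objects to be compared with such an action are the following.

\begin{ddd}
An affine pair $(F,h)$ over $B$ is a $T^n$-bundle $F\to B$ with structure group $\Aff_n:=T^n\rtimes GL_n$, together with a class $h\in H^3(F,\Z)$ which vanishes on the fibres.
\end{ddd}

Our main result is:

\begin{theorem}[Proposition \ref{torsor} and Theorem \ref{normal}]\label{main}
For every $n\ge1$ the group $G_n=O^\pm(n,n,\Z)$ acts strictly on $\bR_n$. The equivalence classes of strict actions form a torsor over $H^4(G_n,\Ze)$. The action can be chosen such that $\bR_n\hq P_n$ is the classifying space of affine pairs, and $\bR_n\to\bR_n\hq P_n$ classifies $(\bF_n,\bh_n)$.
\end{theorem}

\pn\label{fix}
We fix an action with the properties listed in Theorem \ref{normal} and put $\bX_n:=\bR_n\hq G_n$. Two such actions differ by a class in $H^4(G_n,\Ze)$ which restricts to zero on $P_n$ and evaluates to zero on all cycles.

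\begin{ddd}
A $T$-duality triple over $B$ with monodromy $\rho\colon B\to BG_n$ is a lift of $\rho$ to $\bX_n$. We write $\Triple_n(B,\rho)$ for the set of homotopy classes of lifts.
\end{ddd}

Equivalently, it is an equivariant map from the $G_n$-covering of $B$ to $\bR_n$. So it consists of local triples in the sense of \cite{brs} which are coherently glued by elements of $G_n$. For constant $\rho$ we recover $\Triple_n(B)$.

By Theorem \ref{main}, affine pairs correspond bijectively to triples with structure group $P_n$. The structure group reduces to $GL_n$ exactly if $h\in\cF^2H^3(F,\Z)$ (Proposition \ref{f2}). The flip $e_i\leftrightarrow\hat e_i$ normalizes $GL_n$, so each such reduction determines a second affine pair, the $T$-dual.

\pn
The classification of triples involves a class $m\in H^2(G_n,\Lambda/2)$ which we call the Wu class. It is characterized by the congruence $\pa xx\equiv\pa mx$ mod $2$, for all spaces $B$ over $BG_n$ and all $x\in H^2(B,\Lambda)$. Let $\beta m\in H^3(G_n,\Lambda)$ be its Bockstein.

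Let $\bX_n\to\bY_n\to BG_n$ be the Moore--Postnikov factorization in which $\bY_n$ has fibre $K(\Lambda,2)$. Let $Q\in H^4(\bY_n,\Ze)$ be the $k$-invariant. The set $S(B,\rho)$ of homotopy classes of lifts of $\rho$ to $\bY_n$ takes over the role of the set of Chern classes $(c,\hat c)$. For $s\in S(B,\rho)$ we write $Q(s):=s^*Q$.

\begin{theorem}[Section \ref{secclass}]\label{class}
\begin{enumerate}
\item The set $S(B,\rho)$ is non-empty if and only if $\rho^*\beta m=0$. It is then a torsor over $H^2(B,\Lambda)$. There is a natural map $C\colon S(B,\rho)\to H^2(B,\Lambda)$ with $C(s+a)=C(s)+2a$, whose image is the set of integral lifts of $\rho^*m$.
\item An element $s$ comes from a triple if and only if $Q(s)=0$. We have
\begin{align*}
2Q(s+a)-2Q(s)&=\pa aa+\pa{C(s)}a\ ,\\
Q(s+a+b)-Q(s+a)-Q(s+b)+Q(s)&=\pa ab\ .
\end{align*}
\item If $Q(s)=0$, then the elements of $\Triple_n(B,\rho)$ over $s$ form a torsor over the cokernel of the homomorphism $D_s\colon H^1(B,\Lambda)\to H^3(B,\Ze)$ defined on $B\times S^1$ by
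$$Q(s+a\times u)=Q(s)+D_s(a)\times u\ .$$
Here $u$ generates $H^1(S^1,\Z)$. We have $2D_s(a)=\pa{C(s)}a$ and $D_{s+b}(a)=D_s(a)+\pa ba$.
\item Let $B=M$ be a closed connected smooth $4$-manifold with orientation system $\Ze$. Let $\sigma(M)$ be the signature of the form $\pa xy[M]$ on $H^2(M,\Lambda\otimes\R)$. Then
\begin{equation}\label{sig}
8\,Q(s)[M]=\pa{C(s)}{C(s)}[M]-\sigma(M)\ .
\end{equation}
A class $C\in H^2(M,\Lambda)$ comes from a triple if and only if $C\equiv\rho^*m$ mod $2$ and $\pa CC[M]=\sigma(M)$.
\end{enumerate}
\end{theorem}

For constant $\rho$ we have $s=(c,\hat c)$, $C(s)=2s$, $Q(s)=\sum_ic_i\cup\hat c_i$ and $D_s(a)=\pa sa$. In this case the theorem is the classification of triples in \cite{brs}.

\pn
The obstruction in the first assertion does occur.

\begin{theorem}[Section \ref{secfix}]\label{fixed}
The following conditions are equivalent.
\begin{enumerate}
\item $n\le2$.
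\item $\beta m=0$.
\item Some strict action of $G_n$ on $\bR_n$ has a fixed point.
\item The class $(\bc,\hat\bc)$ extends to a class in $H^2(\bX_n,\Lambda)$.
\item The automorphism $2$-group $\AUT(\TD_n)$ of the $T$-duality $2$-group splits over $G_n$.
\end{enumerate}
The $k$-invariant of $\AUT(\TD_n)$ is $\beta m$. For $n\ge3$ there is a finite three-dimensional complex $B$ and a map $\rho\colon B\to BO(n,n,\Z)$ with $\rho^*\beta m\ne0$.
\end{theorem}

Condition (4) says that the correspondence space $\bF_n\times_{\bR_n}\hat\bF_n$ extends to an affine $T^{2n}$-bundle over $\bX_n$ with monodromy $\Lambda$. So for $n\ge3$ the universal $T$-fold has no such doubled torus bundle.

\pn
We now compare with the literature. Baraglia \cite{bar} extended $T$-duality to affine torus bundles and determined which of them have duals. This is the case of the structure group $GL_n$. Nikolaus and Waldorf \cite{nw} introduced the Lie $2$-group $\TD_n$ and made the action of $U_n$ coherent. They proved that the quotient classifies principal bundles with fibrewise trivial twist, and they left general $T$-folds as a programme. Lemma \ref{geo} and Proposition \ref{f2} combine these two pictures. What is new in Theorem \ref{main} is the passage from $P_n$ to $G_n$.

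The closest work is \cite{wal}. It shows that $\AUT(\TD_n)$ has homotopy groups $G_n$ and $\Z^{2n}$, that its $k$-invariant is $2$-torsion, and that this class vanishes for $n=1$, on $U_n$, on $GL_n$ and on certain finite subgroups. The non-vanishing is conjectured there. Kim and Saemann \cite{ks} use this $2$-group in place of $G_n$ to describe non-geometric backgrounds. Theorem \ref{main} shows that, in homotopy theory, the group itself suffices.

\pn
Several ideas in the proofs have other sources. The use of $(C^2-\sigma)/8$ to refine an intersection pairing is modelled on Hopkins and Singer \cite{hs}. Signatures with local coefficients are taken from Meyer \cite{mey}. The bound $n\le 2$ was suggested by the theorem of Griess \cite{gri} on automorphism groups of extraspecial $2$-groups. The character $\chi$ in Lemma \ref{nonzero} is a cohomological version of the sign which Harvey and Moore \cite{hm} attach to lifts of lattice involutions.

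Like \cite{brs}, we work with homotopy types. We do not treat connections, or twisted $K$-theory for monodromy outside $P_n$.

\section{The automorphisms of $\bR_n$}

\pn
Let $\Aut(\bR_n)$ and $\Aut_*(\bR_n)$ be the monoids of free and of based self-equivalences. We begin with a routine calculation.

\begin{lem}\label{aut}
Their homotopy groups are
$$\begin{array}{|c|c|c|c|c|c|}\hline
i&0&1&2&3&\ge4\\\hline
\pi_i\Aut(\bR_n)&G_n&0&0&\Z&0\\\hline
\pi_i\Aut_*(\bR_n)&G_n&\Hom(\pi_2\bR_n,\pi_3\bR_n)&0&0&0\\\hline
\end{array}\ .$$
Evaluation $\Aut(\bR_n)\to\bR_n$ is an isomorphism on $\pi_3$, and $G_n$ acts on $\pi_3\bR_n$ by $\epsilon$.
\end{lem}

\begin{proof}
Write $R=\bR_n$ and $c=(\bc,\hat\bc)$. We use the fibre sequence
$$\Map(R,R)\to\Map(R,K(\Lambda,2))\to\Map(R,K(\Z,4))\ .$$
Since $H^3(R,\Z)=0$, the set $[R,R]$ injects into $H^2(R,\Lambda)=\Hom(\Lambda,\Lambda)$. The image consists of the $g$ with $q\circ g\in\Z q$, and its invertible elements form $G_n$. Naturality of the $k$-invariant $q$ gives the action on $\pi_3R$.

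For $i\ge1$ we have the exact sequence
$$H^{1-i}(R,\Lambda)\to H^{3-i}(R,\Z)\to\pi_i\Aut(R)\to H^{2-i}(R,\Lambda)\to H^{4-i}(R,\Z)\ .$$
Let $v$ generate $H^2(S^2,\Z)$. For $\lambda\in\Lambda$ we have $q(c+v\lambda)=q(c)+v\pa\lambda c$ on $S^2\times R$. So the map $H^0(R,\Lambda)\to H^2(R,\Z)$ is $\lambda\mapsto\pa\lambda c$. It is bijective because $\Lambda$ is unimodular. This gives the first row. Comparison with the same sequence for $\Map(*,R)$ gives the statement on evaluation.

In the based case the components of $\Map_*(R,K(\Lambda,2))$ are contractible. Hence $\pi_i\Aut_*(R)\cong\tilde H^{3-i}(R,\Z)$ for $i\ge1$.
\end{proof}

\pn
We describe fibrations with fibre $\bR_n$ by their Postnikov data.

\begin{ddd}
A family over $\rho\colon B\to BG_n$ is a pair $\xi=(Y,Q)$. Here $p\colon Y\to B$ is a fibration with fibre $K(\Lambda,2)$, whose local system of second homotopy groups is identified with $\Lambda$, and $Q\in H^4(Y,\Ze)$ restricts to $q$ on each fibre. We write $\Fam_n(B,\rho)$ for the set of families up to fibre homotopy equivalences preserving these data. For $\Gamma\subset G_n$ and $B=B\Gamma$ we write $\Fam_n(\Gamma)$.
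\end{ddd}

Let $X(\xi)\to Y$ be the $K(\Z,3)$-fibration with $k$-invariant $Q$. Then $X(\xi)\to B$ has fibre $\bR_n$. By \ref{conv} and Lemma \ref{aut}, this construction identifies $\Fam_n(B,\rho)$ with the set of homotopy classes of lifts of $\rho$ along $B\Aut(\bR_n)\to BG_n$.

In particular $\Fam_n(\Gamma)$ is the set of equivalence classes of strict actions of $\Gamma$. The action belonging to $\xi$ is the deck action on the universal covering of $X(\xi)$.

We call $\xi$ \emph{pointed} if $X(\xi)\to B$ has a section, that is, if $s^*Q=0$ for some section $s$ of $Y$.

\begin{prop}\label{torsor}
If $\Fam_n(B,\rho)$ is non-empty, then it is a torsor over $H^4(B,\Ze)$ under $(Y,Q)+\delta:=(Y,Q+p^*\delta)$. For every family, $Y$ is fibre homotopy equivalent to the pull-back of $B\Aut_*(\bR_n)\to BG_n$.
\end{prop}

\begin{proof}
Fix a family $(Y,Q)$. Let $B':=K_B(\Ze,4)$, with tautological class $z$ (see \ref{conv}). The family $\xi':=(Y\times_BB',Q+z)$ over $B'$ is classified by a map
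$$f\colon B'\to\rho^*B\Aut(\bR_n)$$
over $B$. By Lemma \ref{aut} both sides have fibre $K(\Z,4)$.

The part of $X(\xi')$ over a fibre of $B'$ is the homotopy fibre of $q+z\colon K(\Lambda,2)\times K(\Z,4)\to K(\Z,4)$. This is a $K(\Lambda,2)$. So the boundary map $\pi_4K(\Z,4)\to\pi_3\bR_n$ is bijective. It factors as
$$\pi_4K(\Z,4)\xrightarrow{f_*}\pi_4B\Aut(\bR_n)\cong\pi_3\Aut(\bR_n)\xrightarrow{\cong}\pi_3\bR_n\ .$$
Thus $f$ is a fibre homotopy equivalence. On homotopy classes of sections it induces $\delta\mapsto(Y,Q)+\delta$. This proves the first assertion.

The total space of the universal fibration over $B\Aut(\bR_n)$ is $B\Aut_*(\bR_n)$. Hence $\rho^*B\Aut_*(\bR_n)\simeq X(\xi')$ over $B$. Finally, the projection $X(\xi')\to Y$ is an equivalence, since it is one on the fibres over $B$.
\end{proof}

\pn\label{wu}
Let $x$ be the tautological class on $K_{BG_n}(\Lambda,2)$. The class $\pa xx$ restricts to $2q$ on the fibre. By Lemma \ref{linear} there is a unique $m\in H^2(G_n,\Lambda/2)$ with
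\begin{equation}\label{wueq}
\pa xx\equiv\pa mx\pmod 2\ .
\end{equation}
This defines the Wu class. By the same lemma, (\ref{wueq}) on $K_B(\Lambda,2)$ characterizes $\rho^*m$.

Now let $(Y,Q)$ be a family over $B$, and let $s$ be a section of $Y$. Then $Y\simeq K_B(\Lambda,2)$ with $s$ as the zero section. Let $x_s$ be the resulting tautological class, and put $Q(s):=s^*Q$. The class $2(Q-p^*Q(s))-\pa{x_s}{x_s}$ vanishes on $s$ and on the fibres. So there is a unique $C(s)\in H^2(B,\Lambda)$ with
\begin{equation}\label{defC}
2\big(Q-p^*Q(s)\big)=\pa{x_s}{x_s}+\pa{C(s)}{x_s}\ .
\end{equation}
It is natural in $B$ and reduces to $\rho^*m$ modulo $2$.

\begin{ddd}
A family over $B$ is normalized if (\ref{sig}) holds for each closed $\epsilon$-oriented $4$-manifold $M\to B$ (see \ref{signatures}) and each section $s$ over $M$.
\end{ddd}

\pn\label{stab}
Suppose that $\rho$ factors through the subgroup preserving both $L$ and $\hat L$. Then the tautological class splits as $x=y+\hat y$. The \emph{linear family} is
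$$\lambda_n:=(K_B(\Lambda,2),\pa y{\hat y})\ .$$
Its zero section has $Q=0$ and $C=0$.

For $N=n+k$ let $\iota\colon G_n\to G_N$ send $g$ to $g\oplus g'$, where $g'$ acts on $\Lambda_k$ by $e_i\mapsto e_i$ and $\hat e_i\mapsto\epsilon(g)\hat e_i$. This maps $P_n$ to $P_N$ and $GL_n$ to $GL_N$. Writing $\lambda_k=(Y',Q')$, we define
$$\St\colon\Fam_n(B,\rho)\to\Fam_N(B,\iota\rho)\ ,\qquad(Y,Q)\mapsto(Y\times_BY',Q+Q')\ .$$
This commutes with pull-back, and $\St\,\lambda_n=\lambda_N$.

\begin{lem}\label{stlem}
If its source is non-empty, then $\St$ is bijective. If $\St\,\xi$ is normalized, then so is $\xi$.
\end{lem}

\begin{proof}
The map is equivariant for $H^4(B,\Ze)$, so Proposition \ref{torsor} gives the first claim. A section $s$ of $\xi$ gives a section $(s,0)$ of $\St\,\xi$ with $Q(s,0)=Q(s)$ and $C(s,0)=(C(s),0)$. The added local system has signature zero by \ref{signatures}(c).
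\end{proof}

\section{Signatures and the universal family}

\pn
In this section we show that $\Fam_n(G_n)$ is non-empty. We work relative to $GL_n$, since this is needed in Section \ref{secpairs}. Write $G=G_n$, and let $A:=BGL_n\subset BG$ be the inclusion of nerves. Put
$$Z:=K_{BG}(\Lambda,2)\ ,\qquad Z':=K_A(\hat L,2)\subset Z\ .$$
We regard $BG$ as the zero section of $Z$, so that $Z'\cap BG=A$. Since $\hat L$ is isotropic, the cocycle $\pa xx$ vanishes on $Z'\cup BG$.

\begin{lem}\label{relwu}
The Wu class has a representing cocycle $\mu$ which vanishes on $A$ and satisfies $\pa xx=\pa\mu x$ in $H^4(Z,Z'\cup BG;\F_2)$.
\end{lem}

\begin{proof}
Over $A$ we have $\pa xx=2\pa y{\hat y}$ in cohomology, so $m_{|A}=0$. Choose a representative $\mu_0$ which vanishes on $A$. By (\ref{wueq}) the class of $\pa xx-\pa{\mu_0}x$ maps to zero in $H^4(Z,BG;\F_2)$. Therefore it is the coboundary of an element of
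$$H^3(Z'\cup BG,BG;\F_2)=H^3(Z',A;\F_2)\ .$$
By Lemma \ref{linear} this element is represented by $\pa ax$, where $a$ is a $1$-cocycle on $A$ with values in $L/2=\Hom(\hat L,\F_2)$. Extend $a$ to a cochain $\tilde a$ on $BG$ with values in $\Lambda/2$. The coboundary is then represented by $\pa{\delta\tilde a}x$. So $\mu:=\mu_0+\delta\tilde a$ has the required properties.
\end{proof}

\pn\label{defY}
Define $Y$ by the pull-back diagram
$$\xymatrix{Y\ar[r]\ar[d]&K_{BG}(\Lambda,2)\ar[d]^{\bmod 2}\\ BG\ar[r]^-{\mu}&K_{BG}(\Lambda/2,2)}\ .$$
A lift of $\rho\colon B\to BG$ to $Y$ is a $\Lambda$-valued cocycle reducing to $\rho^*\mu$. Let $C$ be the tautological cocycle on $Y$. The fibre of $Y\to BG$ is $K(2\Lambda,2)$. We identify it with $K(\Lambda,2)$ in such a way that $C$ restricts to twice the fundamental class $c$. The $k$-invariant of $Y\to BG$, which is the obstruction to a section, is then $\beta m$.

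Since $\mu$ vanishes on $A$, the zero cocycle defines a section $A\subset Y$. The cocycle $C$ vanishes on it.

\begin{lem}\label{mod8}
For every compact $\epsilon$-oriented $4$-manifold $(M,\partial M)\to(Y,A)$ we have
$$\pa CC[M]\equiv\sigma(M)\pmod 8\ .$$
\end{lem}

\begin{proof}
We choose an ordered triangulation of $M$. As $Y$ and $A$ are Kan complexes, we may assume that the map is simplicial. Over $\partial M$ the local system $\Lambda$ splits as $L\oplus\hat L$. Put
$$D:=\{x\in C^*(M;\Lambda)\mid x_{|\partial M}\text{ has values in }\hat L\}\ .$$
There are exact sequences of finite free complexes
\begin{gather*}
0\to C^*(M,\partial M;\Lambda)\to D\to C^*(\partial M;\hat L)\to0\ ,\\
0\to D\to C^*(M;\Lambda)\to C^*(\partial M;L)\to0\ .
\end{gather*}
For $x,y\in D$, the cochain $\pa xy$ and the corresponding $\cup_1$-product vanish on $\partial M$. Thus $\pa xy[M]$ is a pairing of complexes, and it induces a symmetric form on $H:=H^2(D)/\mathrm{torsion}$. We prove three properties of this form.

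\emph{It is unimodular.} After tensoring the complexes with a field, consider the long exact sequences
{\small$$\begin{array}{c@{\ }c@{\ }c@{\ }c@{\ }c@{\ }c@{\ }c@{\ }c@{\ }c}
H^{i-1}(\partial M;\hat L)&\to&H^i(M,\partial M;\Lambda)&\to&H^i(D)&\to&H^i(\partial M;\hat L)&\to&H^{i+1}(M,\partial M;\Lambda)\\[1mm]
H^{4-i}(\partial M;L)&\leftarrow&H^{4-i}(M;\Lambda)&\leftarrow&H^{4-i}(D)&\leftarrow&H^{3-i}(\partial M;L)&\leftarrow&H^{3-i}(M;\Lambda).
\end{array}$$}%
The two groups in each column are paired. By Stokes' formula the pairings are compatible with the arrows up to sign. The four outer pairings are perfect by Poincar\'e--Lefschetz duality, so the middle one is perfect by the five lemma. This holds over every field. Hence $D\to\Hom(D,\Z)[-4]$ is a quasi-isomorphism, and the universal coefficient theorem gives $H\cong\Hom(H,\Z)$.

\emph{Its signature is $\sigma(M)$.} We use real coefficients. Let $I\subset H^2(D)$ be the image of $H^2(M,\partial M;\Lambda)$. By duality, $I^\perp$ is the kernel of $H^2(D)\to H^2(M;\Lambda)$. So $I^\perp$ consists of the classes $[\delta\tilde a]$, where $\tilde a\in C^1(M;\Lambda)$ extends a cocycle on $\partial M$ with values in $L\subset\Lambda$. Such a $\delta\tilde a$ vanishes on $\partial M$. Hence $I^\perp\subset I$. The signature of $H$ is therefore that of $I/I^\perp$, which is $\sigma(M)$.

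\emph{The class of $C\in D$ is characteristic.} A $2$-cocycle $x\in D$ defines a map $(M,\partial M)\to(Z,Z')$ over $BG$. Lemma \ref{relwu} gives
$$\pa xx[M]\equiv\pa\mu x[M]\equiv\pa Cx[M]\pmod2\ .$$

The assertion now follows from van der Blij's lemma \ref{signatures}(d).
\end{proof}

\pn
We can now construct the degree four class.

\begin{theorem}\label{exist}
There is a class $Q\in H^4(Y,\Ze)$ such that $(Y,Q)$ is a normalized family over $BG_n$ whose restriction to $GL_n$ is pointed.
\end{theorem}

\begin{proof}
Let $\Omega_4^\epsilon(Y,A)$ be the bordism group of compact $\epsilon$-oriented $4$-manifolds over $(Y,A)$. We claim that
$$\phi(M):=\tfrac18\big(\pa CC[M]-\sigma(M)\big)$$
defines a homomorphism $\Omega^\epsilon_4(Y,A)\to\Z$. It is additive, and it is integral by Lemma \ref{mod8}. The first summand depends only on the class of $M$ in $H_4(Y,A;\Ze)$. Suppose that $M$ is null-bordant. Then there is a manifold $M'$ over $A$ such that $M\cup_{\partial M}M'$ is a boundary over $Y$. By \ref{signatures}(a) and (b) we have $\sigma(M)+\sigma(M')=0$, and $\sigma(M')=0$ by \ref{signatures}(c). This proves the claim.

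The oriented bordism groups of a point vanish in degrees $1,2,3$, and $H_0(Y,A;\Ze)=0$. The Atiyah--Hirzebruch spectral sequence therefore gives
$$\Omega^\epsilon_4(Y,A)\cong H_4(Y,A;\Ze)\ .$$
By the universal coefficient theorem, $\phi$ is evaluation against some $Q\in H^4(Y,A;\Ze)$. We use the same letter for its image in $H^4(Y,\Ze)$. This image vanishes on the section $A$.

If a closed manifold $M$ maps to the fibre of $Y$, then $\sigma(M)=0$ and
$$Q[M]=\tfrac18\pa{2c}{2c}[M]=q(c)[M]\ .$$
Such manifolds represent all of $H_4(K(\Lambda,2),\Z)$, and $H_3(K(\Lambda,2),\Z)=0$. So $Q$ restricts to $q$, and $(Y,Q)$ is a family.

Finally, let $s$ be a section over a closed $\epsilon$-oriented $4$-manifold $M$, and put $C_s:=s^*C$. By construction (\ref{sig}) holds with $C_s$ in place of $C(s)$. Translating $s$ by $a\in H^2(M,\Lambda)$ adds $2a$ to $C_s$. Hence
$$\big(2Q(s+a)-2Q(s)\big)[M]=\big(\pa aa+\pa{C_s}a\big)[M]\ .$$
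Comparison with (\ref{defC}) gives $\pa{C_s-C(s)}a[M]=0$ for all $a$. Taking $a=C_s+C(s)$ shows that $C_s$ and $C(s)$ have the same square. So the family is normalized.
\end{proof}

\section{Affine pairs and the parabolic subgroup}\label{secpairs}

\pn
Let $\Map(T^n,K(\Z,3))_0$ be the component of the constant maps, and put
$$\bW_n:=E\Aff_n\times_{\Aff_n}\Map(T^n,K(\Z,3))_0\ .$$
A lift of a map $B\to B\Aff_n$ to $\bW_n$ is a map from the associated torus bundle to $K(\Z,3)$ which is null-homotopic on each fibre. So $\bW_n$ classifies affine pairs. The zero class defines a section $\zeta\colon B\Aff_n\to\bW_n$.

Let $\bW_n'\to\bW_n$ be the $GL_n$-covering obtained by replacing $\Aff_n$ with $T^n$. It is the space $\tilde\bR_n(1)$ of \cite[Section 5]{brs}, which classifies principal pairs whose class vanishes on the fibres. It is proved there that $\pi_1\bW_n'\cong H^2(T^n,\Z)$, and that the classifying map $f_n\colon\bR_n\to\bW_n'$ of $(\bF_n,\bh_n)$ lifts to a weak equivalence onto the universal covering. We fix such a lift. The deck transformations then define a homomorphism $\theta\colon\pi_1\bW_n\to G_n$.

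\begin{lem}\label{geo}
The map $\theta$ is an isomorphism onto $P_n$. The homomorphism $\theta\circ\zeta_*\colon GL_n\to P_n$ is conjugate to the inclusion.
\end{lem}

\begin{proof}
On $\pi_2$ the projection $\bW_n\to B\Aff_n$ induces $\Lambda\to\Lambda/\hat L=L$. This map is equivariant with respect to the surjection $\pi_1\bW_n\to GL_n$. The action of $\pi_1\bW_n$ on $\pi_3\bW_n=H^0(T^n,\Z)$ is trivial, because the mapping space is an $H$-space and $GL_n$ fixes the constant maps. So $\theta$ has values in $P_n$ and covers the identity of $GL_n$. It remains to study the induced map $\pi_1\bW'_n\to U_n$ of kernels.

Let $g\in U_n$ correspond to the antisymmetric matrix $(b_{ij})$. Then $\tilde g$ preserves $\bF_n$ and changes $\sum_iy_i\otimes\hat\bc_i$ by $\sum_{i,j}b_{ij}y_i\otimes\bc_j$. This term is a $d_2$-boundary. By the uniqueness of $\bh_n$ we get $f_n\circ\tilde g\simeq f_n$. Hence $\tilde g$ is homotopic to a deck transformation over $\bW'_n$. Thus $\pi_1\bW_n'\to U_n$ is onto. Both groups are free abelian of rank $\binom n2$, so it is bijective.

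The subgroup $L':=\zeta_*(\pi_2B\Aff_n)\subset\Lambda$ is a complement of $\hat L$, and it is invariant under $\theta\zeta_*(GL_n)$. The form $q$ vanishes on $L'$, because $BT^n\to\bW_n$ lifts to $\bR_n$. So $L'$ is the graph of an antisymmetric matrix, that is, $L'=uL$ with $u\in U_n$. Conjugation by $u^{-1}$ turns $\theta\circ\zeta_*$ into the inclusion.
\end{proof}

The map $\bW_n\to BP_n$ therefore has homotopy fibre $\bR_n$. It defines the \emph{geometric family} $\omega_n\in\Fam_n(P_n)$. By the second assertion of the lemma, its restriction to $GL_n$ is pointed.

\pn
We will compare the geometric family with the family of Theorem \ref{exist} in large rank. This needs two lemmas.

\begin{lem}\label{geost}
For $N=n+k$ we have $\St\,\omega_n=\iota^*\omega_N$.
\end{lem}

\begin{proof}
Let $j\colon\bW_n\times\bR_k\to\bW_N$ classify the product of the universal affine pair with $(\bF_k,\bh_k)$. Here the bundles are multiplied and the classes are added. Let $a\colon\bR_n\times\bR_k\to\bR_N$ lift the identity of $K(\Lambda_N,2)$.

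Both $j\circ(f_n\times\id)$ and $f_N\circ a$ classify the bundle $\bF_n\times\bF_k$ together with a class in $\cF^2H^3$. The two classes have the same leading part. They are equal, since $H^3(\bR_n\times\bR_k,\Z)=0$. So $j$ has a lift to universal coverings which is homotopic to $a$. With this choice, $j$ induces the identity $\Lambda_n\oplus\Lambda_k=\Lambda_N$ on $\pi_2$. By equivariance it induces $\iota$ on $\pi_1$.

Write $\omega_n=(Y_n,Q_n)$. On second Postnikov stages $j$ gives an equivalence $Y_n\times K(\Lambda_k,2)\to\iota^*Y_N$ over $BP_n$. By naturality of $k$-invariants, $Q_N$ pulls back to $dQ_n+d'q$, where $(d,d')\colon\Z^2\to\Z$ is the map induced on $\pi_3$. Restriction to the fibre gives $d=d'=1$.
\end{proof}

\begin{lem}\label{large}
For large $N$ there is only one pointed family over $BGL_N$, and the restriction $\Fam_N(P_N)\to\Fam_N(GL_N)$ is injective.
\end{lem}

\begin{proof}
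We apply the vanishing theorem \ref{betley} to $L$, $\hat L$ and the modules $H_j(U_N,\Z)=\bigwedge^j\bigwedge^2\hat L$ for $1\le j\le4$. For large $N$ the homology of $GL_N$ with these coefficients vanishes in degrees $\le4$.

By universal coefficients, $H^2(GL_N,\Lambda)=0$. By Proposition \ref{torsor} every family over $BGL_N$ has the form $\lambda_N+\delta$. Up to homotopy its only section is the zero section, and there $Q$ has the value $\delta$. So the family is pointed only if $\delta=0$.

The Hochschild--Serre spectral sequence of the split extension $P_N=U_N\rtimes GL_N$ shows that $H_i(GL_N,\Z)\to H_i(P_N,\Z)$ is bijective for $i\le4$. Hence $H^4(P_N,\Z)\to H^4(GL_N,\Z)$ is bijective, and Proposition \ref{torsor} gives the second claim.
\end{proof}

\pn
Together with Proposition \ref{torsor}, the next result proves Theorem \ref{main}.

\begin{theorem}\label{normal}
For every $n\ge 1$ there is a normalized family $\xi_n\in\Fam_n(G_n)$ which restricts to $\omega_n$ on $P_n$ and to $\lambda_n$ on $GL_n$.
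\end{theorem}

\begin{proof}
Choose $N>n$ as in Lemma \ref{large}, and let $\eta\in\Fam_N(G_N)$ be given by Theorem \ref{exist}. Over $GL_N$ the families $\eta$, $\omega_N$ and $\lambda_N$ are pointed, hence equal. It follows that $\eta_{|P_N}=\omega_N$.

Theorem \ref{exist} in rank $n$ shows that $\Fam_n(G_n)$ is non-empty. By Lemma \ref{stlem} there is a family $\xi_n$ with $\St\,\xi_n=\iota^*\eta$, and it is normalized. Using Lemma \ref{geost} we obtain
$$\St(\xi_{n|P_n})=\iota^*\omega_N=\St\,\omega_n\ ,\qquad\St(\xi_{n|GL_n})=\iota^*\lambda_N=\St\,\lambda_n\ .$$
The injectivity of $\St$ finishes the proof.
\end{proof}

\pn
The criterion for the existence of a $T$-dual found in \cite{brs,bar} now becomes a statement about monodromy.

\begin{prop}\label{f2}
An affine pair $(F,h)$ over a connected complex $B$ satisfies $h\in\cF^2H^3(F,\Z)$ if and only if its monodromy $\pi_1B\to P_n$ is conjugate in $P_n$ to a homomorphism into $GL_n$.
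\end{prop}

\begin{proof}
The first condition says that $h$ vanishes over the $1$-skeleton $B^{(1)}$. Equivalently, $B^{(1)}\to\bW_n$ factors over $\zeta$ up to homotopy. Homotopy classes of maps out of a connected graph are conjugacy classes of homomorphisms of fundamental groups, and $\pi_1B^{(1)}\to\pi_1B$ is onto. Now apply Lemma \ref{geo}.
\end{proof}

\section{Fixed points and the $T$-duality $2$-group}\label{secfix}

\pn\label{kinv}
By Proposition \ref{torsor}, all families over $BG_n$ have the same fibration $Y$, namely $B\Aut_*(\bR_n)\to BG_n$. By \ref{defY} its $k$-invariant is $\beta m$. We first decide when this class vanishes.

\begin{lem}\label{zero}
If $n\le2$, then $m=0$.
\end{lem}

\begin{proof}
Let $n=2$ and $V:=\Lambda/2$. The group $G_2$ acts through the orthogonal group $O$ of the quadratic space $V$ over $\F_2$. This space is the orthogonal sum of two anisotropic planes. The vectors with $q=1$ are the six non-zero vectors of these planes. Two distinct ones pair non-trivially exactly if they lie in the same plane. Hence $O=(S_3\times S_3)\rtimes\Z/2$. The normal subgroup $\Z/3\times\Z/3$ has odd order and fixes no non-zero vector. Therefore $H^*(O,V)=0$.

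The modules $H^2(K(V,2),\F_2)$ and $H^3(K(V,2),\F_2)$ are both isomorphic to $V^*\cong V$, the second by means of $Sq^1$. The Leray--Serre spectral sequence shows that $H^4(K_{BO}(V,2),BO;\F_2)$ injects into the cohomology of the fibre. There $\pa xx$ restricts to $2\sum_ix_i\hat x_i=0$. So $\pa xx=0$. Pulling back to $K_{BG_2}(\Lambda,2)$ gives $m=0$.

For $n=1$ we pull back the congruence $\pa xx\equiv0$ along $\iota\colon G_1\to G_2$ and restrict it to the subsystem $\Lambda_1\subset\Lambda_2$.
\end{proof}

\pn
Now let $n\ge3$. Let $\tau$ exchange $e_1$ and $\hat e_1$ and fix the other basis vectors. Put
$$v:=e_1+\hat e_1\ ,\qquad r_1:=v+e_2\ ,\qquad r_2:=v+e_3\ ,\qquad r_3:=v+e_2+e_3\ .$$
These vectors lie in the fixed lattice $\Lambda^\tau$ and have $q=1$. So the reflections $t_j(x):=x-\pa x{r_j}r_j$ lie in $O(n,n,\Z)$ and commute with $\tau$. Let $\Phi$ be the free group on three generators. The elements $\tau$ and $t_j$ define a homomorphism
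$$\Gamma:=\Z/2\times\Phi\to O(n,n,\Z)\ .$$

\begin{lem}\label{nonzero}
The pull-back of $\beta m$ to $\Gamma$ is non-zero.
\end{lem}

\begin{proof}
Suppose that it vanishes. Then $Y$ has a section over $B\Gamma$. Its pull-back to $B\Gamma$ is thus equivalent to $B(T\rtimes\Gamma)$, where $T:=\Lambda\otimes\R/\Z$. We obtain a class $Q\in H^4(B(T\rtimes\Gamma),\Z)$ which restricts to $q$ on $BT$.

Let $T_0\subset T$ be the subtorus belonging to $\Lambda^\tau$. We restrict $Q$ mod $2$ to the subgroup $\Z/2\times(T_0\rtimes\Phi)$. Let $w$ generate $H^1(B\Z/2,\F_2)$. The coefficient of $w^2$ in the K\"unneth decomposition is a class in $H^2(B(T_0\rtimes\Phi),\F_2)$. Its restriction to $BT_0$ is a $\Phi$-invariant homomorphism
$$\chi\colon\Lambda^\tau\to\F_2\ .$$
We have $t_1\hat e_2=\hat e_2-r_1$, $t_2\hat e_3=\hat e_3-r_2$ and $t_3\hat e_2=\hat e_2-r_3$. So $\chi(r_j)=0$ for all $j$. Since $v=r_1+r_2-r_3$, we get $\chi(v)=0$.

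We now calculate $\chi(v)$ in another way. Let $T_1\subset T$ be the subtorus belonging to $\Z e_1\oplus\Z\hat e_1$. Then $T_1\rtimes\Z/2$ is the group of monomial matrices in $U(2)$. Let $E$ be the vector bundle given by its standard representation. The classes $Q$ and $c_2(E)$ agree on $BT_1$. The lattice of $T_1$ is the regular module, and $H^2(\Z/2,\Z[\Z/2])=0$. By Lemma \ref{linear}, the class $Q-c_2(E)$ on $B(T_1\rtimes\Z/2)$ is therefore pulled back from $B\Z/2$.

Let $S\subset T_0\cap T_1$ be the circle belonging to $v$, and let $z\in H^2(BS,\Z)$ be its Chern class. On $\Z/2\times S$ the representation is the sum of the standard character of $S$ and its product with the sign character. Hence $c_2(E)\equiv z^2+w^2z$ mod $2$. The coefficient of $w^2$ is $z$, so $\chi(v)=1$. This is a contradiction.
\end{proof}

\pn
We recall from \cite{nw,wal} that $\TD_n$ is a central extension of $T^{2n}$ by the $2$-group $BU(1)$, and that $B|\TD_n|\simeq\bR_n$. By \cite[Theorem 1]{wal} we have $\pi_0\AUT(\TD_n)=G_n$, acting on $T^{2n}$ in the standard way, and $\pi_1\AUT(\TD_n)=\Z^{2n}$. The latter is the group of characters $\psi\colon T^{2n}\to U(1)$. The component of the corresponding automorphism of the identity functor at an object $a$ is the central morphism $\psi(a)$ (see \cite[Section 2]{wal}).

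\begin{lem}\label{compare}
Geometric realization gives an equivalence $B\AUT(\TD_n)\to B\Aut_*(\bR_n)$ over $BG_n$.
\end{lem}

\begin{proof}
Both spaces are connected $2$-types, and the map induces the identity of $G_n$ on fundamental groups. A character $\psi$ gives a loop of self-maps of $\Omega\bR_n\simeq|\TD_n|$. This loop is the pointwise product of the identity with
$$S^1\wedge|\TD_n|\to\Sigma T^{2n}\xrightarrow{\Sigma\psi}\Sigma U(1)\to BU(1)\to|\TD_n|\ .$$
The last two maps are isomorphisms on $\pi_2$. So the class of the loop in
$$\pi_1\Aut_*(\bR_n)=\Hom(\pi_1|\TD_n|,\pi_2|\TD_n|)$$
is, up to a universal sign, $\psi_*\colon\pi_1T^{2n}\to\pi_1U(1)$. The assignment $\psi\mapsto\psi_*$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Lemmas \ref{zero} and \ref{nonzero} show that (1) and (2) are equivalent. Condition (2) says that $Y\to BG_n$ has a section. By \ref{kinv} and Lemma \ref{compare} this is equivalent to (5), and $\beta m$ is the $k$-invariant of $\AUT(\TD_n)$.

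A fixed point gives a section of the Borel construction, hence of $Y$. Conversely, if $s$ is a section of $Y$, then $(Y,Q-p^*Q(s))$ is pointed. The corresponding $G_n$-space receives an equivariant map from $EG_n$. The mapping cone of this map is a strict action with a fixed point. So (2) is equivalent to (3).

We have $H^2(\bX_n,\Lambda)=H^2(Y,\Lambda)$. A class in this group extends $(\bc,\hat\bc)$ exactly if the associated map $Y\to K_{BG_n}(\Lambda,2)$ is the identity on the fibre up to homotopy. Such a map exists if and only if $Y$ has a section. So (2) is equivalent to (4).

For the last assertion let $B$ be the $3$-skeleton of $B\Gamma=\R P^\infty\times(S^1\vee S^1\vee S^1)$. Restriction to $B$ is injective on $H^3$, so Lemma \ref{nonzero} applies.
\end{proof}

\section{Classification of triples with monodromy}\label{secclass}

\pn
We prove Theorem \ref{class}. By \ref{kinv} the obstruction to lifting $\rho$ to $\bY_n$ is $\rho^*\beta m$. If a lift $s$ exists, then $\rho^*\bY_n\simeq K_B(\Lambda,2)$, so $S(B,\rho)$ is a torsor over $H^2(B,\Lambda)$. The section $s+a$ is characterized by $(s+a)^*x_s=a$, and we have $x_{s+a}=x_s-a$.

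Pulling back (\ref{defC}) along $s+a$ gives the first formula in (2). Subtracting this formula from (\ref{defC}) gives
$$2\big(Q-p^*Q(s+a)\big)=\pa{x_{s+a}}{x_{s+a}}+\pa{C(s)+2a}{x_{s+a}}\ .$$
Hence $C(s+a)=C(s)+2a$. The class $C(s)$ lifts $\rho^*m$, and any two integral lifts differ by twice a class. This proves (1).

\pn
It suffices to check the second formula in (2) for the tautological classes $a,b$ on $K_B(\Lambda\oplus\Lambda,2)$. The difference of its two sides vanishes on the zero section and on the fibres. By Lemma \ref{linear} it equals $\pa\gamma a+\pa{\gamma'}b$ for unique $\gamma,\gamma'\in H^2(B,\Lambda)$. Restricting to $b=0$ and to $a=0$ shows that $\gamma=\gamma'=0$.

\pn
The spaces of sections over $B$ form a fibre sequence
$$\mathtt{Sec}(\rho^*\bX_n)\to\mathtt{Sec}(\rho^*\bY_n)\xrightarrow{\ Q\ }\mathtt{Sec}(K_B(\Ze,4))\ .$$
So $s$ lifts to $\bX_n$ if and only if $Q(s)=0$, which completes (2). In this case the components lying over $s$ form a torsor over the cokernel of the map which $Q$ induces on fundamental groups at $s$. These groups are $H^1(B,\Lambda)$ and $H^3(B,\Ze)$. A loop of sections is a section over $B\times S^1$, so the map is $D_s$. The two formulas for $D_s$ follow from those in (2), applied on $B\times S^1$, and from $u^2=0$. This proves (3).

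Formula (\ref{sig}) holds because $\xi_n$ is normalized. For $M$ as in (4), evaluation on $[M]$ is an isomorphism $H^4(M,\Ze)\to\Z$. The remaining assertion of (4) therefore follows from (1) and (2). \qed

\pn
Theorems \ref{class} and \ref{fixed} together show that not every monodromy is realized.

\begin{kor}
Every map from a complex of dimension at most three to $BO(n,n,\Z)$ is the monodromy of a $T$-duality triple if and only if $n\le2$.
\end{kor}

\begin{proof}
On such a complex $Q(s)$ vanishes for dimensional reasons, so $\rho^*\beta m$ is the only obstruction.
\end{proof}

\appendix
\section{Local coefficients, signatures and stability}\label{app}

\subsection{Fibrations}\label{conv}

Spaces have the homotopy type of $CW$-complexes, and we replace them by simplicial sets when we use cochains. For a local system $E$ on $B$ let $K_B(E,k)\to B$ be the fibration whose sections over $B'\to B$ are the normalized $E$-valued $k$-cocycles on $B'$. It has a zero section and a tautological cocycle. For $k\ge2$, any fibration with fibre $K(E,k)$, local system $E$ and a section is equivalent to this one.

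We use Moore--Postnikov theory with local coefficients \cite{rob}. A fibration $X\to B$ whose connected fibre has only $\pi_2$ and $\pi_3$ factors naturally over a fibration $Y\to B$ with fibre $K(\pi_2,2)$. Its fibre homotopy type is determined by $Y$ and a natural $k$-invariant in $H^4(Y,\pi_3)$, and every class occurs. We also use that fibrations with fibre $R$ are classified by $B\Aut(R)$, with universal total space $B\Aut_*(R)$ \cite{may}.

\begin{lem}\label{linear}
Let $E$ be a local system of finitely generated free abelian groups on a connected space $B$, and let $k$ be $\Ze$ or $\F_2$. Put $K:=K_B(E,2)$, with tautological class $x$. The product with $x$ gives an isomorphism
$$H^1(B,\Hom(E,k))\cong H^3(K,B;k)$$
and an exact sequence
$$0\to H^2(B,\Hom(E,k))\to H^4(K,B;k)\to H^4(K(E,2),k)\ .$$
\end{lem}

\begin{proof}
Consider the Leray--Serre spectral sequence of the pair $(K,B)$. Its rows $0$, $1$ and $3$ vanish. Row $2$ is $H^*(B,\Hom(E,k))$, and its elements are represented by products with $x$. No differential hits this row in total degree $\le4$.
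\end{proof}

Because of the zero section, $H^*(K,B;k)$ is the subgroup of $H^*(K,k)$ of classes which vanish on $B$.

\subsection{Signatures}\label{signatures}

A smooth manifold over $BG_n$ is \emph{$\epsilon$-oriented} if its orientation system is identified with $\Ze$. For a compact $\epsilon$-oriented $4$-manifold $M$ let $\sigma(M)$ be the signature of the symmetric form $\pa xy[M]$ on $H^2(M,\partial M;\Lambda\otimes\R)$. This form may be degenerate. We use four facts.
\begin{itemize}
\item[(a)] If $M$ bounds a compact $\epsilon$-oriented manifold over $BG_n$, then $\sigma(M)=0$.
\item[(b)] The signature is additive under gluing two manifolds along their whole boundaries (Novikov additivity).
\item[(c)] If the local system is a sum of two isotropic subsystems, then $\sigma(M)=0$.
\item[(d)] (van der Blij) Let $H$ be a unimodular symmetric bilinear form over $\Z$, and let $C\in H$ satisfy $x\cdot x\equiv C\cdot x$ mod $2$ for all $x\in H$. Then $C\cdot C\equiv\mathrm{sign}(H)$ mod $8$.
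\end{itemize}
For (a) and (b) with local coefficients see \cite{mey}. The standard proofs use only Poincar\'e--Lefschetz duality and the exact sequences of pairs and of Mayer--Vietoris, so they apply unchanged to pairings with values in the orientation system. For (c), multiplication by $-1$ on one summand carries the form to its negative. For (d) see \cite[Chapter II, \S5]{mh}.

\subsection{Stable homology}\label{betley}

Let $\mathcal T$ be a functor of finite degree from finitely generated free abelian groups to abelian groups, with $\mathcal T(0)=0$. Then for each $i$ we have
$$H_i(GL(N,\Z),\mathcal T(\Z^N))=0\qquad\text{for all sufficiently large }N\ .$$
These groups stabilize by Dwyer \cite{dwy} and van der Kallen \cite{vdk}, and their stable value is zero by Betley \cite{bet}. Applying the inverse-transpose automorphism gives the same statement for $\mathcal T((\Z^N)^*)$. We need this only for the identity functor and for $\bigwedge^j\bigwedge^2$ with $1\le j\le4$.

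\end{document}
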